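# The Campbell–Shank–Wehlau conjecture and modular invariants in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell, Shank and Wehlau conjectured that the ring of invariants of every three-dimensional representation of $(\mathbb Z/p)^r$ in characteristic $p$ is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$. We prove this for every group of order $p^r$, abelian or not. We also prove that, in any dimension, the invariants of an elementary abelian $p$-group form a complete intersection whenever the fixed space has codimension at most two. The latter statement is false for general $p$-groups.

## 1. Introduction

Throughout, $\mathbb F$ is a field of characteristic $p>0$, $G\le GL(V)$ is a finite $p$-group, $S=\mathbb F[V]$ and $R=S^G$.

Campbell, Chuai, Shank and Wehlau [CCSW] study the parameter space of two-dimensional representations of elementary abelian $p$-groups. Their work belongs to a programme, begun in [CSW], for computing rings of invariants systematically over such parameter spaces. In dimension two these rings are polynomial. For dimension three the programme poses the following conjecture.

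**Conjecture** [CSW, §8]. *If $G\cong(\mathbb Z/p)^r$ and $\dim V=3$, then $R$ is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$.*

### Previous results

- The conjecture was proved for $r\le3$ in [CSW], and for $r=4$ by Pierron and Shank [PS], by computing on each stratum of the parameter space. Symmetric squares and representations of socle length two are treated for all $r$ in [CSW].
- Herzog and Trivedi [HT] proved it for the *generic* representation when $p$ is odd, except when $p=3$ and $r$ is even. There the embedding dimension equals $\lceil r/2\rceil+3$.
- In any dimension, $R$ is polynomial if $\operatorname{codim}V^G=1$ (Landweber and Stong [LS]).
- If $\operatorname{codim}V^G\le2$, then $R$ is Cohen–Macaulay (Ellingsrud and Skjelbred [ES]), and the Hilbert ideal $R_+S$ is a complete intersection (Kummini and M. Mondal [KM]). Neither fact implies that $R$ is a complete intersection.

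### New results

A *SAGBI basis* of $R$ is a subset whose leading monomials generate the algebra $\operatorname{in}(R)$ spanned by all leading monomials of $R$. Such a subset generates $R$.

**Theorem A.** *Let $G\le GL_3(\mathbb F)$ be any group of order $p^r$. Then $R$ is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$.*

*More precisely, take coordinates $x,y,z$ in which $G$ is unitriangular, and use the graded reverse lexicographic order with $x<y<z$. Then $R$ has a SAGBI basis of at most $\lceil r/2\rceil+3$ elements, whose leading monomials are $x$, powers of $y$, and one power of $z$. The algebra $\operatorname{in}(R)$ is also a complete intersection.*

This proves the conjecture. The bound is sharp by [HT].

**Theorem B.** *Let $G$ be an elementary abelian $p$-group and let $V$ have any dimension. If $\operatorname{codim}V^G\le2$, then $R$ is a complete intersection.*

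The difficult case of Theorem B is the one where $G$ acts nontrivially on $V/V^G$. For every such representation, Theorem 5.3 gives a formula for the leading monomials of a SAGBI basis in terms of ranks of explicit matrices. It extends the stratifications of [CSW] and [PS] to all ranks and dimensions.

Theorem B fails in codimension three, where the invariants of $\mathbb Z/p$ are not Cohen–Macaulay [ES]. It also fails for general $p$-groups.

**Proposition C.** *For every $p$ there is a $p$-group $G\le GL_{10}(\mathbb F_{p^{18}})$ with $\operatorname{codim}V^G=2$ whose ring of invariants is not a complete intersection.*

### Method

We construct key polynomials in the sense of MacLane [Mac]. The model is the Abhyankar–Moh theory of curves with one place at infinity [AM], together with P. Mondal's theorem that normal algebraic compactifications of $\mathbb C^2$ with irreducible boundary are weighted complete intersections [Mo]. Complete intersection semigroups also appear in [HT].

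The difficulty is to show that the key polynomials can be found without introducing denominators. For Theorem A this follows from a dimension count (Lemma 3.2). For Theorem B it follows from an estimate on base-$p$ digits (§5.3).

All assertions are unaffected by extending the field, so **we assume that $\mathbb F$ is algebraically closed**. We use the standard fact that a graded algebra is a complete intersection if and only if its quotient by a homogeneous regular sequence is one [BH, Theorem 2.3.4].

## 2. A criterion

Let $S=\mathbb F[x,y,w_1,\dots,w_m,z]$ with $m\ge0$. Suppose that each element of $G$ sends each variable to itself plus a combination of earlier variables. Set $x=1$, and write
$$T=\mathbb F[y,w_1,\dots,w_m,z],\qquad A=T^G.$$
This identifies $R_d$ with the space of elements of $A$ of degree at most $d$.

Order the monomials of $T$ by degree, and then lexicographically with $z>w_m>\dots>w_1>y$. Write $\operatorname{LM}$ for the leading monomial. The action of $G$ preserves leading terms.

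In $S$, among monomials of equal degree, declare those with smaller $x$-exponent to be larger, and break ties as in $T$. Homogenisation then preserves leading monomials. For $m=0$ this is the order in Theorem A.

Suppose that $A=\mathbb F[f_0,\dots,f_m,h]$ is a polynomial ring. Call an element *monic* if its leading coefficient as a polynomial in $h$ lies in $\mathbb F^\times$. Let $n_1,\dots,n_s\ge2$, put $D_i=n_1\cdots n_{i-1}$, and let $g_i\in A$ be monic of $h$-degree $D_i$ for $1\le i\le s+1$. A *standard product* is a product
$$f_0^{c_0}\cdots f_m^{c_m}\,g_1^{i_1}\cdots g_{s+1}^{i_{s+1}}\qquad\text{with } i_j<n_j\text{ for } j\le s.$$
The products of the $g_j$ occurring here are monic and have each $h$-degree exactly once. So the standard products form a basis of $A$. Those not involving $g_{s+1}$ form a basis of the space of elements of $h$-degree less than $D_{s+1}$.

**Lemma 2.1.** *Suppose that the standard products have distinct leading monomials. Then $x$ and the homogenisations of the $f_i$ and $g_j$ form a SAGBI basis of $R$, and both $R$ and $\operatorname{in}(R)$ are complete intersections.*

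*Proof.* Leading monomials cannot cancel in a linear combination of standard products. This gives the SAGBI property. It also shows that the homogenised standard products, multiplied by powers of $x$, form a basis of $R$.

For $i\le s$, expand
$$g_i^{n_i}=c\,g_{i+1}+(\text{a combination of standard products of $h$-degree}<D_{i+1}).$$
Every product on the right has degree at most $n_i\deg g_i$. Homogenising gives $s$ relations among the $m+s+3$ generators.

These relations rewrite a formal monomial containing $g_i^{n_i}$ in terms of monomials that have either smaller $h$-degree, or the same $h$-degree and fewer factors $g_j$. The rewriting therefore terminates. So the algebra defined by the $s$ relations is spanned by the standard products times powers of $x$, and hence equals $R$. Since $\dim R=m+3$, the relations form a regular sequence.

The same argument applies to $\operatorname{in}(R)$, keeping only the term with the largest leading monomial on the right of each relation. ∎

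## 3. Proof of Theorem A

Here $T=\mathbb F[y,z]$, and
$$\sigma y=y+a(\sigma),\qquad \sigma z=z+b(\sigma)y+c(\sigma).$$
The map $a:G\to\mathbb F$ is a homomorphism. Let $N$ be its kernel, $E$ its image, and $q=|E|$. As in [CCSW], put $F_E(t)=\prod_{c\in E}(t-c)$. This polynomial is additive, and its derivative is a nonzero constant. With $f=F_E(y)$ we have $\mathbb F[y]^G=\mathbb F[f]$.

**Lemma 3.1.** *We have $A=\mathbb F[f,h]$, where $h$ is monic of degree $|N|$ as a polynomial in $z$.*

*Proof.* Let $\zeta=\prod_{\sigma\in N}\sigma z$. The group $N$ fixes $y$ and translates $z$ by $|N|$ distinct elements of $\mathbb F[y]$. Hence an $N$-invariant of $z$-degree less than $|N|$ lies in $\mathbb F[y]$. Division by $\zeta$ gives $T^N=\mathbb F[y,\zeta]$. It also follows that $\sigma\zeta-\zeta\in\mathbb F[y]$ for all $\sigma\in G$.

Put $\theta=y^{q-1}/F_E'(0)$. Lagrange interpolation of $t^{q-1}$ at the roots $y+c$ of $F_E(t)-F_E(y)$ gives $\sum_{\sigma\in G/N}\sigma\theta=1$. Therefore
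$$h=\sum_{\sigma\in G/N}\sigma(\theta\zeta)$$
is invariant and lies in $\zeta+\mathbb F[y]$. Thus $T^N=\mathbb F[y,h]$ and $A=\mathbb F[f,h]$. ∎

The next lemma is the main step.

**Lemma 3.2.** *Let $|G|=dZ$ with $d,Z$ positive integers, and let $H\subseteq d\mathbb N$ be a submonoid. Suppose that every nonzero invariant of $z$-degree less than $Z$ has leading monomial $y^i$ with $i\in H$. Then $H$ contains every multiple of $d$ that is at least $Z$.*

*Proof.* Every finite-dimensional $\mathbb FG$-module $W$ satisfies
$$\dim W^G\ge \dim W/|G|.$$
For a group $\langle\sigma\rangle$ of order $p$ this follows from $(\sigma-1)^p=0$. The general case follows along a composition series of $G$.

For large $t$, apply this to the $G$-stable space
$$W=\operatorname{span}\{y^iz^j: j<Z,\ i+j<td\}.$$
Its dimension is $Ztd-Z(Z-1)/2$, so
$$\dim W^G\ge t-\frac{Z-1}{2d}.$$
The elements of $W^G$ have $\dim W^G$ distinct leading monomials, each of the form $y^i$ with $i\in H$ and $i<td$. Hence $|d\mathbb N\setminus H|\le (Z-1)/(2d)$.

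Suppose that $nd\notin H$. For each $0\le i\le n$, at least one of $id$ and $(n-i)d$ is missing from $H$. So $(n+1)/2\le (Z-1)/(2d)$, which gives $nd<Z$. ∎

### Construction of the generators

Put $\rho_0=d_0=q$ and $H_0=q\mathbb N$. Suppose that, for some $i\ge0$, we have constructed $g_1,\dots,g_i$ with the following properties.

1. For $1\le j\le i$, the element $g_j$ is monic of $h$-degree $D_j=q/d_{j-1}$, and $\operatorname{LM}(g_j)=y^{\rho_j}$.
2. With $d_j=\gcd(d_{j-1},\rho_j)$, we have $n_j:=d_{j-1}/d_j\ge2$.
3. The monoid $H_i=\langle\rho_0,\dots,\rho_i\rangle$ consists of the sums $c_0\rho_0+\dots+c_i\rho_i$ with $c_0\ge0$ and $0\le c_j<n_j$ for $j\ge1$.

By (2), the sums in (3) are distinct. Put
$$D_{i+1}=q/d_i,\qquad Z_i=|N|D_{i+1}=|G|/d_i.$$
By Lemma 3.1, the invariants of $z$-degree less than $Z_i$ are those of $h$-degree less than $D_{i+1}$. The standard products in $f,g_1,\dots,g_i$ are a basis of this space. Its leading monomials are therefore exactly the $y^c$ with $c\in H_i$. Lemma 3.2 gives
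$$H_i\text{ contains every multiple of }d_i\text{ that is at least }Z_i.\tag{3.1}$$

Choose $g_{i+1}$ monic of $h$-degree $D_{i+1}$ with the least possible leading monomial. It contains the monomial $z^{Z_i}$, so $\operatorname{LM}(g_{i+1})\ge z^{Z_i}$.

Suppose that $\operatorname{LM}(g_{i+1})=y^{\rho_{i+1}}$. Then $\rho_{i+1}>Z_i$. By minimality $\rho_{i+1}\notin H_i$, since otherwise we could cancel the leading term using a standard product. So (3.1) shows that $d_i\nmid\rho_{i+1}$, which is property (2). The number $n_{i+1}\rho_{i+1}$ is a multiple of $d_i$ exceeding $Z_i$, so it lies in $H_i$. This gives property (3), and the construction continues.

The $d_i$ strictly decrease, so there is an $s$ for which $\operatorname{LM}(g_{s+1})=y^\alpha z^\beta$ with $\beta>0$. All standard products in $f,g_1,\dots,g_{s+1}$ then have distinct leading monomials. By Lemma 2.1, $R$ and $\operatorname{in}(R)$ are complete intersections.

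The invariant $\prod_{\sigma\in G}\sigma z$ has leading monomial $z^{|G|}$. This must be the leading monomial of a standard product, so $\alpha=0$.

### The number of generators

Let $j\le s$ be the largest index with $H_j=d_j\mathbb N$. Then $d_j$ is one of $\rho_0,\dots,\rho_j$, and
$$\operatorname{in}(R)=\mathbb F[x,\ y^{d_j},\ y^{\rho_{j+1}},\dots,y^{\rho_s},\ z^\beta].$$
So $R$ has a SAGBI basis with $3+s-j$ elements. If $j=s$ we are done.

Otherwise $d_{j+1}\notin H_{j+1}$, and (3.1) gives $d_{j+1}<Z_{j+1}=p^r/d_{j+1}$. Write $d_{j+1}=p^t$. Then $2t<r$, so $t+1\le\lceil r/2\rceil$. The numbers $d_{j+1}>\dots>d_s$ are powers of $p$, so $s-j\le t+1$. This proves Theorem A. ∎

## 4. Theorem B when $G$ acts trivially on $V/V^G$

Let $B\subseteq V^*$ be the annihilator of $V^G$. It is spanned by the elements $(\sigma-1)v$ with $\sigma\in G$ and $v\in V^*$, and $\dim B\le2$. In this section $G$ acts trivially on $B$.

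Put $P=\operatorname{Sym}(B)$. Then $S=P[z_1,\dots,z_n]$, and $G$ translates each $z_i$ by elements of $B$.

The invariants of degree at most $d$ in the $z_i$ form the kernel of a map between finite free $P$-modules. This kernel is projective, because $P$ has global dimension at most two. Taking the union over $d$ shows that $R$ is flat over $P$. Flatness of $S$ and $R$ gives
$$(S\otimes_PS)^{G\times G}=R\otimes_PR.$$

Give $S$ the $P$-Hopf algebra structure with $\Delta z_i=z_i\otimes1+1\otimes z_i$. For $\sigma\in G$ we have
$$(\sigma\otimes1)\Delta=\Delta\sigma=(1\otimes\sigma)\Delta,$$
so $\Delta R\subseteq R\otimes_PR$. The antipode conjugates $\sigma$ to $\sigma^{-1}$, so it preserves $R$. Hence $R/BR$ is a finitely generated, commutative, connected graded Hopf algebra over $\mathbb F$.

By Borel's structure theorem [MM, Theorem 7.11], applied after doubling degrees, such an algebra over a perfect field is a tensor product of algebras $\mathbb F[t]$ and $\mathbb F[t]/(t^{p^i})$. So $R/BR$ is a complete intersection. By flatness a basis of $B$ is a regular sequence on $R$. Hence $R$ is a complete intersection.

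## 5. Theorem B when $G$ acts nontrivially on $V/V^G$

### 5.1. Normal form

Let $G$ be elementary abelian of rank $r$. Now $B$ has a basis $x,y$ with $\sigma x=x$ and $\sigma y=y+a(\sigma)x$, where $a:G\to\mathbb F$ is a nonzero homomorphism.

For $v\in V^*$, write $(\sigma-1)v\equiv b_v(\sigma)y \pmod{\mathbb Fx}$. The expression
$$(\sigma-1)(\tau-1)v=a(\sigma)b_v(\tau)x$$
is symmetric in $\sigma$ and $\tau$. Hence $b_v=\chi(v)a$ for a linear form $\chi$ on $V^*$. This form vanishes on $B$, and it is nonzero because $y\in B$. So $(\sigma-1)^2\ne0$ for some $\sigma$, which forces **$p$ to be odd**.

Choose a basis $x,y,w_1,\dots,w_m$ of $\ker\chi$, and choose $z$ with $\chi(z)=2$. Set $x=1$ and, following [CSW], put $\delta=y^2-z$. Then $G$ acts on $T=\mathbb F[y,w_1,\dots,w_m,\delta]$ by translating these coordinates by constants.

### 5.2. The formula for the leading monomials

Call
$$y_j=y^{p^j},\qquad w_{i,j}=w_i^{p^j},\qquad \delta_j=\delta^{p^j}$$
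the *letters of level $j$*. Order the letters by their leading monomials:
$$y_j<w_{1,j}<\dots<w_{m,j}<\delta_j<y_{j+1}.$$
Let $U$ be their span. The *pivot* of a nonzero $u\in U$ is the largest letter occurring in it. For a subspace $W\subseteq U$, let $\operatorname{Piv}W$ be the set of pivots of its nonzero elements. If $W\subseteq W'$, then $|\operatorname{Piv}W'\setminus\operatorname{Piv}W|=\dim W'/W$.

For $u\notin W$, let $\operatorname{red}_W(u)$ be the least pivot of an element of $u+W$. An element of $u+W$ has this pivot if and only if its pivot is not in $\operatorname{Piv}W$.

Put $L=U^G$. The map $u\mapsto(\sigma\mapsto\sigma u-u)$ embeds $U/L$ in $\operatorname{Hom}(G,\mathbb F)$. We use the nonvanishing of the Moore determinant in the following form: if $K$ is elementary abelian of rank $t$, then any $t$ consecutive Frobenius powers of an injective homomorphism $K\to\mathbb F$ form a basis of $\operatorname{Hom}(K,\mathbb F)$. A general combination of the letters of level zero gives an injective homomorphism on $G$. Hence $\dim U/L=r$.

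Since $L$ is closed under $p$th powers, there are integers with $\alpha_0+\dots+\alpha_m+b=r$ such that
$$\operatorname{Piv}L=\{y_j:j\ge\alpha_0\}\cup\{w_{i,j}:j\ge\alpha_i\}\cup\{\delta_j:j\ge b\}.$$
Choose $f_0,f_i,h\in L$ with pivots $y_{\alpha_0},w_{i,\alpha_i},\delta_b$ respectively, each with coefficient $1$.

**Lemma 5.1.** *$A=\mathbb F[f_0,\dots,f_m,h]$, and this is a polynomial ring.*

*Proof.* Define an *auxiliary order* on monomials in $y,w_i,\delta$ as follows. Give $\delta$ weight $2$ and the other variables weight $1$, and break ties lexicographically with $\delta>w_m>\dots>w_1>y$. In this order the leading monomials of the $f_i$ and $h$ are their pivots, which are powers of distinct variables.

So $T$ is free of rank $p^r=|G|$ over the polynomial ring $\mathbb F[f_0,\dots,f_m,h]$. This ring is normal and has the same fraction field as $A$, and $A$ is integral over it. The two are therefore equal. ∎

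Let $N=\ker a$, and let $r_0$ be the rank of $G/N$. Let $e$ be the least integer with $\delta_e\in\operatorname{Piv}U^N$, and put $n=e+r_0$. By the Moore determinant,
$$y_e,\dots,y_{n-1}\ \text{ is a basis of }U^N/L.\tag{5.1}$$
The letters $\delta_e,\dots,\delta_{b-1}$ are pivots of $U^N$ but not of $L$. Hence $e\le b\le n$.

For $k\ge b$, let $W_k$ be the smallest subspace $W$ of $U$ that contains $L$ and satisfies
$$j<k\ \text{ and }\ \delta_j\in\operatorname{Piv}W\quad\Longrightarrow\quad y_j\in W.\tag{$*_k$}$$
It exists because this condition is preserved by intersections. Put $J_k=\{j<k:\delta_j\in\operatorname{Piv}W_k\}$. Minimality gives
$$W_b=L,\qquad W_k\subseteq W_{k+1}\subseteq U^N,\qquad W_k=L+\operatorname{span}\{y_j:j\in J_k\}.$$
In particular $J_k\subseteq[e,k)$. The subspace $\{u\in U:u^p\in W_{k+1}\}$ contains $L$ and satisfies $(*_k)$, so
$$u\in W_k\ \Longrightarrow\ u^p\in W_{k+1}.\tag{5.2}$$

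For $b\le k<n$, define the *chain* $C_k=\{l_0>l_1>\dots>l_t\}$ as follows.

- Start with $l_0=k$.
- If $\operatorname{red}_{W_k}(y_{l_i})$ is a letter $\delta_l$, put $l_{i+1}=l$ and continue.
- Otherwise stop, and put $t=i$ and $\varepsilon_k=\operatorname{red}_{W_k}(y_{l_t})$.

Set $M_k=\sum_{l\in C_k}p^l$. Note that either $\varepsilon_k=y_{l_t}$, or $\varepsilon_k$ has level less than $l_t$.

**Lemma 5.2.** *The chain is well defined, and*
$$J_{k+1}=J_k\sqcup C_k,\qquad \operatorname{Piv}W_{k+1}=\operatorname{Piv}W_k\sqcup\{\delta_{l_1},\dots,\delta_{l_t},\varepsilon_k\}.$$

*Proof.* Each $l_i$ lies in $[e,n)\setminus J_k$. For $i=0$ this is clear. For $i>0$ it holds because $\delta_{l_i}$ is a pivot of $U^N$ but not of $W_k$. By (5.1), $y_{l_i}\notin W_k$, so each reduction is defined.

The space $W'=W_k+\sum_i\mathbb Fy_{l_i}$ has the $t+1$ listed new pivots, and by dimension it has no others. So $W'$ satisfies $(*_{k+1})$. Conversely, applying $(*_{k+1})$ successively, starting from $\delta_k\in\operatorname{Piv}L$, shows that every $y_{l_i}$ lies in $W_{k+1}$. Hence $W'=W_{k+1}$. ∎

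Thus the chains are pairwise disjoint, and the letters $\varepsilon_k$ are distinct and lie outside $\operatorname{Piv}L$.

**Theorem 5.3.** *Both $R$ and $\operatorname{in}(R)$ are complete intersections, and $R$ has a SAGBI basis with leading monomials*
$$x,\qquad y^{p^{\alpha_0}},\qquad w_i^{p^{\alpha_i}}\ \ (1\le i\le m),\qquad y^{M_k}\varepsilon_k\ \ (b\le k<n),\qquad z^{p^n}.$$

Together with §4, this proves Theorem B.

### 5.3. Construction of the invariants

Write $O(d)$ for a rational function of degree at most $d$ in $y,w_1,\dots,w_m,z$. If $u\in U$ has pivot $\delta_l$ with coefficient $1$, then
$$u=y_l\,(y_l+O(0)),\tag{5.3}$$
because $\delta_l=y_l^2-z^{p^l}$ and all smaller letters have degree at most $p^l$.

**Proposition 5.4.** *Let $b\le k<n$ and $C_k=\{l_0>\dots>l_t\}$. There are elements $\varphi_{k,0},\dots,\varphi_{k,t},g_k$ of $A$, all monic of $h$-degree $p^{k-b}$, such that*
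$$\varphi_{k,i}=y^{p^{l_0}+\dots+p^{l_{i-1}}}(u_i+O(0)),\qquad g_k=y^{M_k}(v+O(0)).$$
*Here $u_i,v\in W_{k+1}$ have pivots $\delta_{l_i}$ and $\varepsilon_k$ respectively, each with coefficient $1$. If $\varepsilon_k=y_{l_t}$, then $v=y_{l_t}$.*

*Proof.* We use induction on $k$.

**Case 1: $k>b$, $\varepsilon_{k-1}=y_j$, and $y_{j+1}\notin\operatorname{Piv}W_k$.**

Write $C_{k-1}=\{l'_0>\dots>l'_t\}$. Choose $v_i\in y_{l'_i}+W_{k-1}$ with pivot $\delta_{l'_{i+1}}$ for $i<t$, and with pivot $y_j$ for $i=t$. By (5.2), $v_i^p\in y_{l'_i+1}+W_k$.

We claim that no $v_i^p$ has its pivot in $\operatorname{Piv}W_k$. For $i=t$ this is the hypothesis. If it holds for some $i\ge1$, then $y_{l'_i+1}\notin W_k$. Since $l'_i+1<k$, condition $(*_k)$ gives $\delta_{l'_i+1}\notin\operatorname{Piv}W_k$. This is the claim for $i-1$.

Hence $C_k=C_{k-1}+1$ and $\varepsilon_k=y_{j+1}$. The $p$th powers of the elements constructed for $k-1$ have the required properties.

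**Case 2: all other situations.**

By (5.2) and Lemma 5.2, the $y$-letters in $\operatorname{Piv}W_k$ are now exactly the $y_j$ with $j\ge\beta$, for some $\beta\le\alpha_0$.

*Step 1: invariants approximating powers of $y$.* For $\beta\le j<\alpha_0$, put $\gamma_j=g_\kappa$, where $\kappa<k$ is the unique index with $\varepsilon_\kappa=y_j$. For $j\ge\alpha_0$, put $\gamma_j=f_0^{p^{j-\alpha_0}}$. Let $\lambda_j$ be $M_\kappa+p^j$ in the first case and $p^j$ in the second. Then
$$\gamma_j=y^{\lambda_j}\Bigl(1+\frac{\theta_j+O(0)}{y_j}\Bigr),\qquad y_j+\theta_j\in W_k,\tag{5.4}$$
where $\theta_j$ is a combination of letters of level less than $j$. Modulo $p^{j+1}$, either $\lambda_j\equiv p^j$, or else $\lambda_j\equiv2p^j$ and $\theta_j=0$.

Since $\lambda_j$ has $p$-adic valuation $j$, every multiple $d$ of $p^\beta$ can be written uniquely as
$$d=\sum_{\beta\le j<\alpha_0}s_j\lambda_j+s\,p^{\alpha_0},\qquad 0\le s_j<p,\quad s\in\mathbb Z.$$
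If $s\ge0$, expand $sp^{\alpha_0}=\sum_{j\ge\alpha_0}s_jp^j$ in base $p$ and define
$$Y(d)=\prod_{j\ge\beta}\gamma_j^{s_j}\in A.$$
If $p^j\mid d$, then only factors $\gamma_{j'}$ with $j'\ge j$ occur.

The chains $C_\kappa$ with $\kappa<k$ are disjoint subsets of $[0,k)$. This gives the key estimate
$$(p-1)\sum_{b\le\kappa<k}M_\kappa\le p^k-1.$$
We also have $(p-1)\sum_{j<\alpha_0}p^j=p^{\alpha_0}-1$ and $(p-1)\sum_{b\le\kappa<k}p^{\kappa-b}=p^{k-b}-1$. These yield two facts about multiples $d$ of $p^\beta$.

- **(a)** If $d\ge p^k$, then $Y(d)$ is defined and has $h$-degree less than $p^{k-b}$.
- **(b)** Let $b\le\kappa<k$. Suppose that $d\ge p^k-M_\kappa$ and that the expansion of $d$ does not use $g_\kappa$. Then $Y(d)$ is defined and has $h$-degree less than $p^{k-b}-p^{\kappa-b}$.

Indeed, in both cases the estimates give $sp^{\alpha_0}>-p^{\alpha_0}$, so $s\ge0$. The bounds on $h$-degree hold because each earlier $g$ is used at most $p-1$ times.

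Finally, if $Y(d)$ is defined and $p^{j+1}\mid d$, then
$$Y(d)=y^d\bigl(1+c/y_j+O(-2p^j)\bigr)\quad\text{for some }c\in\mathbb F.\tag{5.5}$$
To see this, note that $\theta_{j+1}=c'y_j^2+O(p^j)$, so $\theta_{j+1}/y_{j+1}=c'y_j^{2-p}+O(-2p^j)$. For $j'\ge j+2$, the bracket in (5.4) is $1+O(-2p^j)$. Multiplying the factors gives (5.5).

*Step 2: cancelling a pivot.* Let $\eta\in\operatorname{Piv}W_k$ have level $j<k$. Let $M\ge p^k$ be divisible by $p^\beta$ and by $p^{j+1}$. We claim:

> Some element of $A$ of $h$-degree less than $p^{k-b}$ has the form $y^M(u+O(0))$, where $u\in W_k$ has pivot $\eta$.

Suppose that $\eta=y_j$. Take $Y(M+p^j)$, which is available by (a). In its expansion either $s_j=1$ or $\theta_j=0$. By (5.4) and (5.5), it equals $y^M(y_j+\theta_j+O(0))$.

For any other $\eta$, we already have an invariant $\psi=y^{M'}(u+O(0))$ with $u\in W_k$ of pivot $\eta$:

- if $\eta$ is a $w$-letter in $\operatorname{Piv}L$, take a Frobenius power of the appropriate $f_i$, with $M'=0$;
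- if $\eta$ is a $w$-letter $\varepsilon_\kappa$, take $g_\kappa$;
- if $\eta=\delta_j$, then $j\in C_\kappa$ for some $\kappa<k$, and we take the corresponding $\varphi_{\kappa,i}$.

In the last two cases $M'\le M_\kappa$. Moreover $M'$ is a sum of powers $p^l$ with $l>j$ and $\operatorname{red}_{W_\kappa}(y_l)\ne y_l$. Each such $y_l$ is a pivot of $W_\kappa$, so $l\ge\beta$. Hence $M-M'$ is divisible by $p^\beta$ and by $p^{j+1}$. Since $\varepsilon_\kappa$ has level at most $j$, the expansion of $M-M'$ does not use $g_\kappa$.

By (a) or (b), the product $\psi\,Y(M-M')$ is therefore defined and has $h$-degree less than $p^{k-b}$. By (5.5) it equals
$$y^M\bigl(u+c\,u/y_j+O(0)\bigr).$$
If $\eta$ is a $w$-letter, then $u/y_j=O(0)$. If $\eta=\delta_j$, then $u/y_j=y_j+O(0)$, and $y_j\in W_k$ by $(*_k)$. This proves the claim.

*Step 3: following the chain.* Start with $\varphi_{k,0}=h^{p^{k-b}}$. From now on we only rescale and subtract elements of smaller $h$-degree, so all resulting elements are monic of $h$-degree $p^{k-b}$.

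Suppose that $\varphi_{k,i}$ has been constructed. Put $l=l_i$ and $M=p^{l_0}+\dots+p^{l_i}$. By (5.3),
$$\varphi_{k,i}=y^M(y_l+O(0)).$$
If $y_l\notin\operatorname{Piv}W_k$, then $i=t$ and $\varepsilon_k=y_l$, and we take $g_k=\varphi_{k,t}$.

Otherwise $l\ge\beta$. Since $M+p^l\equiv2p^l\pmod{p^{l+1}}$, the expansion of $M+p^l$ has $s_l=2$ or $\theta_l=0$. By (a), (5.4) and (5.5),
$$Y(M+p^l)=y^M\bigl(y_l+2\theta_l+\theta_l^2/y_l+O(0)\bigr).$$
The term $\theta_l^2/y_l$ is $O(0)$ unless $p=3$ and $\theta_l$ has pivot $\delta_{l-1}$. In that exceptional case it is $c\,y_{l-1}+O(0)$ for a scalar $c$. Thus
$$Y(M+p^l)-\varphi_{k,i}=y^M(u+O(0)),$$
where $u=2\theta_l+c\,y_{l-1}$ in the exceptional case and $u=2\theta_l$ otherwise. Recall that $\theta_l\in-y_l+W_k$.

Suppose that we are in the exceptional case and $\delta_{l-1}\notin\operatorname{Piv}W_k$. Then $l_{i+1}=l-1$, so $u\in W_{k+1}$, and $u$ has pivot $\delta_{l-1}$. Rescaling gives $\varphi_{k,i+1}$.

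In all remaining cases $u\in-2y_l+W_k$; in the exceptional case this uses $(*_k)$. All letters of $u$ have level less than $l$. As long as the pivot of $u$ lies in $\operatorname{Piv}W_k$, we cancel it using Step 2. This lowers the pivot and preserves the nonzero coset $-2y_l+W_k\subseteq W_{k+1}$. The process therefore ends with pivot $\operatorname{red}_{W_k}(y_l)$. Rescaling gives $\varphi_{k,i+1}$ if $i<t$, and $g_k$ if $i=t$. ∎

### 5.4. Proof of Theorem 5.3

We need one more invariant. Take an element of $U^N$ with pivot $\delta_e$. Since $N$ fixes $y$, we may delete its terms that are powers of $y$. This leaves an $N$-invariant $\zeta$ with leading monomial $z^{p^e}$. Put
$$g_n=\prod_{\sigma\in G/N}\sigma\zeta.$$
Then $\operatorname{LM}(g_n)=z^{p^n}$.

Give $z$ weight $2$, and give $y$ and the $w_i$ weight $1$. All other monomials of $g_n$ then have weight less than $2p^n$. So the leading monomial of $g_n$ in the auxiliary order of Lemma 5.1 is $\delta^{p^n}$. Monomials in $f_0,\dots,f_m,h$ have distinct leading monomials in that order. It follows that $g_n$ is monic of $h$-degree $p^{n-b}$.

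We apply Lemma 2.1 to $g_b,\dots,g_n$, with every $n_i$ equal to $p$. For $k<n$ we have $\operatorname{LM}(g_k)=y^{M_k}\varepsilon_k$. The leading monomial of a standard product determines that product:

1. Its $z$-exponent determines the exponent of $g_n$.
2. The base-$p$ expansions of its $w$-exponents determine the exponents of $f_1,\dots,f_m$, and of the $g_k$ for which $\varepsilon_k$ is a $w$-letter.
3. The remaining $g_k$ have $y$-exponents with distinct $p$-adic valuations, all less than $\alpha_0$. So the $y$-exponent determines their exponents and that of $f_0$.

Lemma 2.1 now gives Theorem 5.3. ∎

### 5.5. Using the formula

Under $U/L\cong\operatorname{Hom}(G,\mathbb F)\cong\mathbb F^r$, each letter becomes a row of Frobenius powers of translation constants. The letter $\operatorname{red}_{W_k}(y_l)$ is the least $\eta$ for which the row $y_l$ lies in the span of the rows $y_j$ with $j\in J_k$ and the rows $\le\eta$. Thus the chains are determined by ranks of submatrices of one explicit matrix.

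For example, take $m=0$ and the generic representation, whose translation constants are algebraically independent. Any $r$ rows are then independent. So $\alpha_0=\lceil r/2\rceil$, $b=\lfloor r/2\rfloor$, $e=0$ and $n=r$.

If $r$ is odd, then $C_b=\{b\}$ and $\varepsilon_b=y_b$, which gives the leading monomial $y^{2p^b}$. For $\lceil r/2\rceil\le k<r$, induction gives $J_k=[r-k,k)$, $C_k=\{k,\,r-k-1\}$ and $\varepsilon_k=y_{r-k-1}$. The corresponding leading monomial is
$$y^{\,p^k+2p^{r-k-1}}.$$
These are the monomials predicted in [CSW]. This includes the case $p=3$, $r$ even, which is not covered by [HT].

As a non-generic example, the generator of degree $p^3+p^2+p+2$ found in [PS, §7] corresponds to the chain $3>2>1>0$ with $\varepsilon_3=y_0$.

## 6. Proof of Proposition C

Put $q=p^6$, and use coordinates $x,y,z_0,\dots,z_3,w_0,\dots,w_3$. At $x=1$, define
$$Z_i=z_i^{q}+z_{3-i}^{p^i}+w_i,\qquad \Delta_i=y^{q+p^i}-Z_i\qquad(0\le i\le3).$$
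Let $G$ be the group of substitutions
$$x\mapsto x,\qquad y\mapsto y+ax,\qquad z_i\mapsto z_i+a^{p^{i+3}}y+c_ix,\qquad w_i\mapsto w_i+c_i'x,$$
with $a\in\mathbb F_{p^9}$ and $c_i,c_i'\in\mathbb F_{p^{18}}$, that fix every $\Delta_i$.

Because $a^{p^9}=a$, any substitution of this form changes $\Delta_i$ by a constant. So for each choice of $a,c_0,\dots,c_3$, exactly one choice of the $c_i'$ gives an element of $G$. The group $G$ is a $p$-group, and $V^G=\{x=y=0\}$.

**Invariants of low degree.** Let $\varphi$ be a dehomogenised invariant of degree $d<(p+1)q$. Write it in the coordinates $y,z_i,\Delta_i$. Its degree in the $z_i$ is then at most $qd<p^{18}$. The subgroup $a=0$ translates the $z_i$ independently by $\mathbb F_{p^{18}}$ and fixes the other coordinates. Hence
$$\varphi\in\mathbb F[y,\Delta_0,\dots,\Delta_3]=\mathbb F[y,Z_0,\dots,Z_3].$$

The top-degree forms $y,z_0^q,\dots,z_3^q$ of $y,Z_0,\dots,Z_3$ are algebraically independent. So $\varphi$ is a combination of monomials $y^jZ^\nu$ with $j+q|\nu|\le d$. Rewritten in terms of $y$ and the $\Delta_i$, it has degree at most $p$ in the $\Delta_i$, and degree at most $2d<p^9$ in $y$. Since $G$ translates $y$ by all of $\mathbb F_{p^9}$, the invariant $\varphi$ is a polynomial in the $\Delta_i$ alone.

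The monomials $\Delta^\nu$ with $|\nu|\le p$ have distinct degrees $q|\nu|+\sum\nu_ip^i$. Indeed, the degree determines $|\nu|$ and $\sum\nu_ip^i$. The latter sum is a base-$p$ expansion unless some $\nu_i=p$, and that case is recognised by having $|\nu|=p$ and digit sum $1$.

**The relations.** The ring $R/xR$ is the algebra of top-degree forms of dehomogenised invariants. We have shown that, in degrees less than $(p+1)q$, it agrees with a polynomial ring on four generators $X_i$, where $X_i$ represents $y^{q+p^i}$.

Take a minimal presentation $R/xR=Q/I$ whose variables include $X_0,\dots,X_3$. All variables have degree greater than $q$, and $I$ vanishes in degrees less than $(p+1)q$. Hence $Q_+I$ vanishes in degrees at most $(p+2)q$.

The three $2\times2$ minors of
$$\begin{pmatrix}X_1&X_2&X_3\\ X_0^p&X_1^p&X_2^p\end{pmatrix}$$
lie in $I$. Their degrees are $(p+1)q+p^i+p^j$ for $1\le i<j\le3$. These are distinct and less than $(p+2)q$, so the minors belong to a minimal generating set of $I$.

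All three minors lie in the height-two ideal $(X_1,X_2)$, so they do not form a regular sequence. Therefore $R/xR$ is not a complete intersection, and neither is $R$. ∎
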